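# A short proof of the structure theorem for the attractor of a reaction–diffusion equation without uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapustyan, Kasyanov and Valero studied $u_t-\Delta u+f(u)=h$ in three dimensions, with $h\in L^2$ and a merely continuous, dissipative $f$ of cubic growth. They treated weak, regular and strong solutions separately, and described the global attractors by the stable and unstable sets of the equilibria. We give one short proof that covers all three cases. A single test with the truncated cube of $u$ shows that $f(u)$ is square integrable for positive times, for every weak solution. The three classes of solutions then merge, and the rest follows from an eigenfunction expansion and the Arzelà–Ascoli theorem. The proof also removes the closure and the uniqueness hypothesis from their result on weak solutions.

## 1. Setting and known results

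Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary. (The smoothness is not used below.) Consider

$$u_t-\Delta u+f(u)=h,\qquad u|_{\partial\Omega}=0,\tag{1}$$

where $h\in L^2(\Omega)$, $f\in C(\mathbb R)$ and, for some $C_1,C_2,\alpha>0$,

$$|f(r)|\le C_1(1+|r|^3),\qquad f(r)r\ge\alpha r^4-C_2\qquad(r\in\mathbb R).\tag{2}$$

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$, and $V=H_0^1(\Omega)\subset L^6(\Omega)$, with norm $\|v\|_V=\|\nabla v\|$. We write $(v,w)=\int_\Omega vw$. The set of equilibria is
$$\mathfrak R=\{z\in V:\ -\Delta z+f(z)=h\text{ in }H^{-1}(\Omega)\}.$$

**Solutions.** A *weak solution* is a function $u\in C([0,\infty);H)$ that lies in $L^2(0,T;V)\cap L^4((0,T)\times\Omega)$ for every $T$ and satisfies

$$(u(t)-u(s),v)+\int_s^t(\nabla u,\nabla v)\,d\tau=\int_s^t(g,v)\,d\tau,\qquad g:=h-f(u),\tag{3}$$

for all $v\in V$ and $0\le s\le t$. Note that $g\in L^{4/3}((0,T)\times\Omega)$.

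As in [1], we take two classical facts as background [4, p. 284]. First, continuity in $H$ is automatic for distributional solutions with this integrability, so our definition agrees with that of [1]. Second, every $u_0\in H$ is the initial value of at least one weak solution. Uniqueness is not guaranteed. By (3), forward translates and concatenations of weak solutions are weak solutions.

A weak solution is *regular* if $u\in L^\infty(\varepsilon,T;V)$ and $u'\in L^2(\varepsilon,T;H)$ whenever $0<\varepsilon<T$. It is *strong* if this also holds for $\varepsilon=0$.

**Attractors.** Let the index $*\in\{\mathrm w,\mathrm r,\mathrm s\}$ denote the weak, regular or strong class. The phase spaces are $X_{\rm w}=X_{\rm r}=H$ and $X_{\rm s}=V$. For $u_0\in X_*$ put
$$G_*(t,u_0)=\{u(t):\ u\text{ is a solution of class }*,\ u(0)=u_0\}.$$
A compact set $\Theta_*\subset X_*$ is the *global attractor* of $G_*$ if:

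- $\Theta_*\subset G_*(t,\Theta_*)$ for all $t\ge0$;
- $\operatorname{dist}_{X_*}(G_*(t,B),\Theta_*)\to0$ as $t\to\infty$ for every bounded $B\subset X_*$, where $\operatorname{dist}$ is the Hausdorff semidistance;
- $\Theta_*$ is contained in every closed set with this attraction property.

The last condition makes it unique. It is *invariant* if $G_*(t,\Theta_*)=\Theta_*$ for all $t\ge0$.

A *complete trajectory* of class $*$ is a map $\gamma:\mathbb R\to X_*$ such that $\gamma(\tau+\cdot)|_{[0,\infty)}$ is a solution of that class for every $\tau\in\mathbb R$. With $\gamma$ ranging over these, define

$$\begin{aligned}
M_*^+&=\{\gamma(0):\ \operatorname{dist}_{X_*}(\gamma(t),\mathfrak R)\to0\text{ as }t\to-\infty\},\\
M_*^-&=\{\gamma(0):\ \gamma\text{ is bounded in }X_*,\ \operatorname{dist}_{X_*}(\gamma(t),\mathfrak R)\to0\text{ as }t\to+\infty\}.
\end{aligned}$$

When $f$ is smooth and the problem is well posed, the description of the attractor by these sets is classical [5]. The main result of [1] is the following.

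**Theorem A** (Kapustyan–Kasyanov–Valero [1, §§4–6]). *Assume (2).*

1. *$\Theta_{\rm w}$ is the closure of $M^-_{\rm w}$ in $H$. If weak solutions with initial data in $V$ are unique, then $\Theta_{\rm w}$ is bounded in $V$ and $\Theta_{\rm w}=M_{\rm w}^+=M_{\rm w}^-$.*
2. *$\Theta_{\rm r}$ exists, is compact in $V$, and attracts bounded subsets of $H$ in the norm of $V$. Moreover $\Theta_{\rm r}=M_{\rm r}^+=M_{\rm r}^-$, and the convergence to $\mathfrak R$ can be taken in $V$.*
3. *$\Theta_{\rm s}$ exists, is invariant, and $\Theta_{\rm s}=\Theta_{\rm r}=M_{\rm s}^+=M_{\rm s}^-$.*

The same authors later improved part 1 under further assumptions [2]. The most recent treatment I know is by Caballero, Kalita and Valero [3]. They prove $L^\infty$ estimates for weak solutions by Moser–Alikakos iteration and use them to improve the structure results.

## 2. The result

**Theorem B.** *Assume (2).*

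**(a)** *Every weak solution $u$ is regular and belongs to $C((0,\infty);V)$. It is strong if $u(0)\in V$. Hence $G_{\rm w}=G_{\rm r}=:G$, the map $G_{\rm s}$ is the restriction of $G$ to $V$, and the three classes have the same complete trajectories.*

**(b)** *The set $\Theta=\{\gamma(0):\gamma\text{ a complete trajectory}\}$ is nonempty, compact in $V$ and invariant, and*
$$\operatorname{dist}_V(G(t,H),\Theta)\to0\qquad(t\to\infty).$$
*It is the global attractor of each of $G_{\rm w}$, $G_{\rm r}$ and $G_{\rm s}$.*

**(c)** *Every complete trajectory $\gamma$ is bounded in $V$, and $\operatorname{dist}_V(\gamma(t),\mathfrak R)\to0$ as $t\to\pm\infty$. Hence*
$$\Theta=M_*^+=M_*^-\qquad\text{for }*=\mathrm w,\mathrm r,\mathrm s.$$

Theorem B contains every assertion of Theorem A, and gives part 1 without the closure and without the uniqueness hypothesis.

**What is new.** The contribution is the proof. It uses no result of [1–3], no abstract attractor theorem and no $L^\infty$ estimate. My account of [2, 3] rests on their abstracts, so I claim no priority for the stronger statement about weak solutions.

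The usual obstacle is that, without uniqueness, estimates for Galerkin approximations need not apply to every solution (see the introduction of [6]). One cannot test an arbitrary weak solution with $u_t$ or $\Delta u$. One can, however, test it with a bounded monotone Lipschitz function of $u$, and one such test is enough.

**Credit for the tools.** The multiplier $u^3$ is standard. It is one step of the Moser–Alikakos scheme [7], and appears for the well-posed equation in [8, §2.2]. Steklov averaging is classical. I recall the idea of treating the nonlinearity as a given forcing term, so as to regularize all weak solutions, from work on nonlinearities of linear growth [9]. Compactness through small Fourier tails is the flattening method of [10], used for multivalued semiflows in [6]. Describing the attractor by complete trajectories follows [4], and the use of the energy follows [5].

## 3. Proof of Theorem B

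Constants $c,C,C_0>0$ depend only on $\Omega$, $h$ and the constants in (2). In particular, they do not depend on the solution. Treating $|r|\ge1$ and $|r|<1$ separately in (2) gives

$$f(r)\operatorname{sgn}r\ge\alpha|r|^3-\beta,\qquad \beta:=\alpha+2C_1+C_2.\tag{4}$$

Hence $F(r)=\int_0^rf$ satisfies $-C\le F(r)\le C(1+r^4)$. The energy
$$E(v)=\|v\|_V^2+2\int_\Omega F(v)-2(h,v)$$
therefore satisfies

$$\tfrac12\|v\|_V^2-C\le E(v)\le C(1+\|v\|_V^4)\qquad(v\in V).\tag{5}$$

### The key estimate

**Lemma 1.** *Let $u$ be a weak solution, $0\le s<t$, and $u(s)\in L^4(\Omega)$. Then $g=h-f(u)\in L^2(s,t;H)$.*

*Proof.* Fix $k>0$ and put
$$\varphi(r)=\max\{-k,\min\{r^3,k\}\},\qquad\Phi(r)=\int_0^r\varphi .$$
The function $\varphi$ is bounded, Lipschitz and nondecreasing, with $\varphi(0)=0$. Also $0\le\Phi(r)\le r^4/4$.

For a function $w$ of time, write $w_\varepsilon(\tau)=\varepsilon^{-1}\int_\tau^{\tau+\varepsilon}w$. Then $u_\varepsilon\in C^1([0,\infty);H)$ takes values in $V$, and (3) says that at every time
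$$(u_\varepsilon',v)+(\nabla u_\varepsilon,\nabla v)=(g_\varepsilon,v)\qquad(v\in V).$$
Take $v=\varphi(u_\varepsilon)\in V$. The gradient term equals $\int_\Omega\varphi'(u_\varepsilon)|\nabla u_\varepsilon|^2\ge0$, so
$$\int_\Omega\Phi(u_\varepsilon(t))\le\int_\Omega\Phi(u_\varepsilon(s))+\int_s^t\!\!\int_\Omega g_\varepsilon\,\varphi(u_\varepsilon).$$
As $\varepsilon\to0$, we have $u_\varepsilon\to u$ in $C([s,t];H)$ and $g_\varepsilon\to g$ in $L^1((s,t)\times\Omega)$. Since $\varphi$ is bounded and Lipschitz, we can pass to the limit. The bounds on $\Phi$ then give
$$0\le\frac14\int_\Omega u(s)^4+\int_s^t\!\!\int_\Omega g\,\varphi(u).$$
Now $\varphi(u)$ has the sign of $u$, and $|\varphi(u)|\le|u|^3$. So (4) gives, pointwise,
$$g\,\varphi(u)\le(|h|+\beta)|\varphi(u)|-\alpha\varphi(u)^2\le\frac{(|h|+\beta)^2}{2\alpha}-\frac\alpha2\varphi(u)^2 .$$
Therefore
$$\frac\alpha2\int_s^t\!\!\int_\Omega\varphi(u)^2\le\frac14\int_\Omega u(s)^4+C(t-s).$$
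Let $k\to\infty$. Monotone convergence gives $u^3\in L^2(s,t;H)$, and (2) finishes the proof. ∎

### Regularity

Let $(e_j)$ be an orthonormal basis of $H$ consisting of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Then $\|v\|_V^2=\sum_j\lambda_j(v,e_j)^2$.

For a weak solution $u$, put $a_j=(u,e_j)$ and $g_j=(g,e_j)$. By (3), $a_j$ is locally absolutely continuous and

$$a_j'+\lambda_ja_j=g_j .\tag{6}$$

All remaining estimates come from multiplying this scalar equation by $a_j'$ or by $a_j$.

**Lemma 2.** *Let $u$ be a weak solution, $0\le s<T$, and $u(s)\in V$. Then $u\in C([s,T];V)$, $u'\in L^2(s,T;H)$, and*

$$E(u(t))+2\int_s^t\|u'\|^2=E(u(s))\qquad(s\le t\le T).\tag{7}$$

*Proof.* By Lemma 1, $g\in L^2(s,T;H)$. Multiply (6) by $2a_j'$ and integrate:

$$\lambda_ja_j(t)^2+2\int_s^t(a_j')^2=\lambda_ja_j(s)^2+2\int_s^tg_ja_j' .\tag{8}$$

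Since $2g_ja_j'\le g_j^2+(a_j')^2$, both $\max_{[s,T]}\lambda_ja_j^2$ and $\int_s^T(a_j')^2$ are at most
$$\lambda_ja_j(s)^2+\int_s^Tg_j^2 ,$$
which is summable in $j$. So the series $u=\sum_ja_je_j$ converges in $C([s,T];V)$ and in $H^1(s,T;H)$. Summing (8) gives
$$\|u(t)\|_V^2+2\int_s^t\|u'\|^2=\|u(s)\|_V^2+2\int_s^t(h-f(u),u').$$
For almost every $x$, the function $u(\cdot,x)$ is absolutely continuous. Moreover $F\in C^1$ and $f(u)u'\in L^1((s,T)\times\Omega)$. The one-variable chain rule and Fubini's theorem give
$$\int_s^t(f(u),u')=\int_\Omega F(u(t))-\int_\Omega F(u(s)),$$
and (7) follows. ∎

**Proof of (a).** A weak solution has $u(s)\in V$ for almost every $s$. So Lemma 2 applies with arbitrarily small $s>0$, and with $s=0$ if $u(0)\in V$. In particular, a weak complete trajectory lies in $V$ at all times, so all its translates are strong solutions. ∎

### Compactness

**Lemma 3.** *There is a compact set $\mathcal B\subset V$ such that every weak solution satisfies*

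$$u(t)\in\mathcal B\quad(t\ge3),\qquad\int_2^\infty\|u'\|^2\le C.\tag{9}$$

*Proof.* By Lemma 2, $y=\|u\|^2$ is locally absolutely continuous on $(0,\infty)$. Multiply (6) by $2a_j$ and sum over $j$. Using (2), the bound $y^2\le|\Omega|\int_\Omega u^4$ and Young's inequality, we get

$$y'+2\|u\|_V^2=2(h-f(u),u)\le C_0-2cy^2 .\tag{10}$$

Thus $y'\le-cy^2$ wherever $y>\rho:=(C_0/c)^{1/2}$. If $y(t)>\rho$, it follows that $y>\rho$ on all of $(0,t]$. Then $(1/y)'\ge c$ there, so $y(t)\le1/(ct)$. In either case $y(1)\le C$.

Integrating (10) over $(1,2)$ now gives a time $s\in(1,2)$ with $\|u(s)\|_V\le C$. By (5) and (7), the integral bound in (9) holds, and $\|u(t)\|_V\le C$ for $t\ge2$. Since $V\subset L^6(\Omega)$, also $\|g(t)\|\le C$ for $t\ge2$.

Finally, for $j\ge N$, equation (6) gives
$$(\lambda_ja_j^2)'=2\lambda_ja_jg_j-2\lambda_j^2a_j^2\le g_j^2-\lambda_N\,(\lambda_ja_j^2).$$
Integrate this linear inequality over $[t-1,t]$ and sum over $j\ge N$. For $t\ge3$ and every $N\ge1$,
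$$\sum_{j\ge N}\lambda_ja_j(t)^2\le e^{-\lambda_N}\|u(t-1)\|_V^2+\int_{t-1}^te^{-\lambda_N(t-\tau)}\|g(\tau)\|^2\,d\tau\le\frac C{\lambda_N}.$$
With this constant $C$, let $\mathcal B$ be the set of $v\in V$ such that $\sum_{j\ge N}\lambda_j(v,e_j)^2\le C/\lambda_N$ for all $N$. It is closed and bounded in $V$ and has uniformly small tails, so it is compact. ∎

**Lemma 4.** *Let $u_n$ be weak solutions and $t_n\to\infty$. There are a subsequence and a complete trajectory $\gamma$ such that $u_n(t_n+t)\to\gamma(t)$ in $V$ for every $t\in\mathbb R$.*

*Proof.* Put $w_n=u_n(t_n+\cdot)$. On any bounded interval, for large $n$, (9) shows that $w_n$ takes values in $\mathcal B$ and that
$$\|w_n(t)-w_n(s)\|\le C|t-s|^{1/2}.$$
By the Arzelà–Ascoli theorem, a subsequence converges in $H$, locally uniformly on $\mathbb R$, to some $\gamma:\mathbb R\to\mathcal B$.

The topologies of $H$ and $V$ agree on the compact set $\mathcal B$. Hence $\gamma\in C(\mathbb R;V)$, and $w_n(t)\to\gamma(t)$ in $V$ for each $t$. By (2), the map $v\mapsto f(v)$ from $L^6(\Omega)$ to $H$ is continuous and bounded on bounded sets. So (3) passes to the limit by dominated convergence. ∎

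### The attractor and its structure

A complete trajectory $\gamma$ coincides on $[-n,\infty)$ with $u(n+\cdot)$, where $u=\gamma(\cdot-n)|_{[0,\infty)}$ is a weak solution. Letting $n\to\infty$ in Lemma 3 gives

$$\gamma(\mathbb R)\subset\mathcal B,\qquad\int_{-\infty}^{\infty}\|\gamma'\|^2\le C.\tag{11}$$

In the same way, Lemma 4 with $t_n=n$ gives:

> **(S)** Every sequence of complete trajectories has a subsequence that converges in $V$, at each time, to a complete trajectory.

**Proof of (b).** The set $\Theta$ is nonempty by Lemma 4, and compact in $V$ by (S).

*Attraction.* If $\operatorname{dist}_V(G(t,H),\Theta)\not\to0$, there are $\delta>0$, weak solutions $u_n$ and times $t_n\to\infty$ with $\operatorname{dist}_V(u_n(t_n),\Theta)\ge\delta$. This contradicts Lemma 4 at $t=0$.

*Invariance.* By translation, all values of a complete trajectory lie in $\Theta$. Since $\gamma(0)\in G(t,\gamma(-t))$, we get $\Theta\subset G(t,\Theta)$. Conversely, a solution starting at $\gamma(0)$ can be joined to $\gamma|_{(-\infty,0]}$ to form a complete trajectory. So $G(t,\Theta)\subset\Theta$.

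*Minimality.* By (a), attraction and invariance hold for each $G_*$. If a closed set $D\subset X_*$ attracts all bounded sets, then
$$\operatorname{dist}_{X_*}(\Theta,D)=\operatorname{dist}_{X_*}(G_*(t,\Theta),D)\to0,$$
so $\Theta\subset D$. ∎

**Proof of (c).** Let $\gamma$ be a complete trajectory. It is bounded in $V$ by (11).

Let $|t_n|\to\infty$. By (S), a subsequence of $\gamma(t_n+\cdot)$ converges in $V$, at each time, to a complete trajectory $\bar\gamma$. For fixed $s<t$, (11) gives
$$\|\gamma(t_n+t)-\gamma(t_n+s)\|^2\le(t-s)\int_{t_n+s}^{t_n+t}\|\gamma'\|^2\to0 .$$
So $\bar\gamma$ is constant, and by (3) its value lies in $\mathfrak R$. Thus every sequence $\gamma(t_n)$ with $|t_n|\to\infty$ has a subsequence converging in $V$ to an equilibrium. This proves that $\mathfrak R\ne\emptyset$ and that $\operatorname{dist}_V(\gamma(t),\mathfrak R)\to0$ as $t\to\pm\infty$.

It follows that $\Theta\subset M_*^\pm$ for each class. The reverse inclusions hold by the definition of $\Theta$. ∎

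## 4. Comparison with earlier proofs

| Task | Earlier argument | Here |
|---|---|---|
| Existence of strong and regular solutions | Galerkin estimates for data in $V$, then a second approximation for data in $H$ [1] | Any weak solution will do (Lemmas 1 and 2) |
| Control of arbitrary weak solutions | A uniqueness hypothesis [1], or Moser–Alikakos iteration up to $L^\infty$ [3] | One truncated test function (Lemma 1) |
| Compactness in $V$ | Uniform Gronwall lemma, weak limits, Lions' compactness theorem, then convergence of norms through monotone functions [1] | A direct bound on Fourier tails (Lemma 3) |
| Existence of the attractors | Upper semicontinuity, abstract theorems on multivalued semiflows, and a comparison of attractors [1] | One explicit set and Lemma 4 |
| Convergence to equilibria | Separate arguments for weak and regular solutions [1] | One application of Cauchy–Schwarz to (11) |

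**Remark.** The regularity argument does not depend on solutions being bounded. Let $\Omega\subset\mathbb R^d$ be smooth and bounded, let $p\ge2$, and replace (2) by
$$|f(r)|\le C_1(1+|r|^{p-1}),\qquad f(r)r\ge\alpha|r|^p-C_2 .$$
Define weak solutions with $L^p$ in place of $L^4$ and with test functions in $V\cap L^p$. Lemmas 1 and 2 then hold for $u(s)\in V\cap L^p$ with the same proofs, where $\varphi$ now truncates $|r|^{p-2}r$. The test functions $\varphi(u_\varepsilon)$ and $e_j$ remain admissible because they are bounded.

So every weak solution is regular and satisfies the energy equality for positive times, in any dimension and for any $h\in L^2(\Omega)$. No $L^\infty$ estimate is possible in this generality. For example, let $d\ge5$ and $x_0\in\Omega$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $x_0$. For small $\delta>0$, the function $z=\chi\,|x-x_0|^{-\delta}$ is an unbounded equilibrium for $h:=-\Delta z+f(z)\in L^2(\Omega)$.
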